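\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Non-Adaptive Dictionaries by Merging Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsen, Pagh, Persiano, Pitassi, Yeo and Zamir proved that $n$ key-value pairs from $[u]\times[u]$ can be kept in $s$ words so that a lookup needs only $O(\lg(u/n)/\lg(s/n))$ non-adaptive probes. They first obtain an expander by a union bound over all small sets of keys and cells, and then apply Hall's marriage theorem. We replace both steps by one short induction. When two keys compete for a cell, we remove the cell and merge the keys into a single key that inherits their other probes. The proof uses no expansion property, no matching theorem and no estimate of a binomial coefficient. The same induction also replaces the second expander lemma behind their $n$-wise independent hash functions.
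\end{abstract}

\section{Introduction}
\label{sec:intro}
A static dictionary represents $n$ key-value pairs, where the keys are distinct and both keys and values come from $[u]=\{0,\dots,u-1\}$. Asked about a key $x$, it must produce the associated value or say that $x$ is absent. Membership is the special case without values.

Perfect hashing~\cite{FKS84} and cuckoo hashing~\cite{PR01} solve the problem in linear space and constant worst-case query time. Both select a hash function that suits the input. A query must therefore fetch this function from memory before it knows where else to look.

\subsection{Adaptivity and Dictionaries}
A dictionary is \emph{non-adaptive} if it has no such dependence: every key comes with a list of addresses, fixed before the input is known, and a query reads exactly those addresses. The difficulty is that one family of short lists has to serve all inputs.

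\medskip\noindent{\bf The Cell Probe Model.}
We work in Yao's model~\cite{Yao81}. Memory is an array of $s$ cells of $w$ bits, and the cost $t$ of a query is the number of cells it reads. Nothing else is charged. In particular, the lists of addresses may be built into the query algorithm, so it is enough to prove that good lists exist.

\medskip\noindent{\bf Previous Work.}
Non-adaptive schemes were given by Buhrman et al.~\cite{BMRV02} for membership and by Berger et al.~\cite{BHP06} for dictionaries with large cells. Larsen et al.~\cite{LPP23} proved Theorem~\ref{thm:dic} below, which needs cells of only $\Theta(\lg u)$ bits. They also proved a lower bound, which reads $t=\Omega(\min\{n,\lg(u/n)/\lg(s/n)\})$ for such cells when $u\ge n^{1+\Omega(1)}$ and $s\ge 2n$. We do not revisit the lower bound.

Their data structure is a cuckoo hash table with $t$ choices per key, and its analysis has two parts. First, for random lists, any $k\le n$ keys reach at least $k$ cells. This is shown by a union bound over all sets of $k$ keys and all sets of $k-1$ cells, followed by estimates of two binomial coefficients and a sum over $k$. Second, Hall's theorem~\cite{Hal35} converts this expansion into an assignment of keys to cells.

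This is the simplest earlier proof that we know. Fotakis et al.~\cite{FPSS05} and Yeo~\cite{Yeo23} analyze cuckoo hashing along the same route, and Dhamapurkar et al.~\cite{DGPR26} recently used it to obtain such lists for $s=2n$. Lists with this assignment property are also studied as combinatorial batch codes~\cite{IKOS04,PSW09}.

\medskip\noindent{\bf Our Contribution.}
We give a direct proof of the dictionary theorem, for its whole range of parameters.

\begin{theorem}[Larsen et al.~\cite{LPP23}]
\label{thm:dic}
Let $u\ge n$ and $s=\Omega(n)$. In the cell probe model with $s$ cells of $w=\Theta(\lg u)$ bits, some deterministic static dictionary for $n$ pairs from $[u]\times[u]$ answers every query with $O(\lg(u/n)/\lg(s/n))$ non-adaptive probes.
\end{theorem}

The bound holds literally for $n<s\le u$. For other $s$ the quotient degenerates. What we prove, for all $s=\Omega(n)$, is the bound $O(1+\lg(u/n)/\max\{1,\lg(s/n)\})$.

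We keep the data structure and change the analysis. Suppose that a key $x$ cannot be inserted, and look at the first cell $c$ on its list. It holds some key $y$. Since either key can use $c$, it would be enough to find another cell for \emph{either} of them. So we may cross out $c$ and treat $x$ and $y$ as one key that owns the rest of both lists. This is an instance of the same problem, with a longer list of fresh random cells. The extra length more than pays for the choice of $y$.

This step is the entire argument, and it does the work of both Hall's theorem and the count of sets. The only union bound is over the single list entry that collides with $c$. The price is a constant factor in $t$: Larsen et al.\ get $t=\lg(u/n)/\lg(s/n)+5$, whereas our leading constant lies between $2$ and $4$.

The ingredients have familiar sources. Merging two neighbors of a deleted vertex is the operation that Karp and Sipser~\cite{KS81} apply at vertices of degree two. We apply it at a cell of any degree, and use only the fact that a matching can be lifted back. Our exponential induction hypothesis is the usual one for gambler's ruin and branching processes. Finally, we discard some keys, as in the deletion method, which Paterson, Stinson and Wei~\cite{PSW09} used for batch codes.

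\subsection{Hash Functions with High Independence}
A random function is \emph{$n$-wise independent} if its values on any $n$ distinct keys are independent and uniform. Siegel~\cite{Sie89} proved a cell probe lower bound for evaluating such functions, and Larsen et al.\ gave the following matching construction.

\begin{theorem}[Larsen et al.~\cite{LPP23}]
\label{thm:hash}
Let $u\ge n$ and $s=\Omega(n)$, and let $p=\Omega(u)$ be prime. An $n$-wise independent function $h:[u]\to\F_p$ can be represented in $s$ cells of $\Theta(\lg p)$ bits and evaluated with $O(\lg(u/n)/\lg(s/n))$ non-adaptive probes.
\end{theorem}

The bound is read as in Theorem~\ref{thm:dic}. Their proof builds a second, stronger expander and puts random weights on its edges. In Section~\ref{sec:hash} we keep their argument for the weights and take the graph from the dictionary.

\section{Non-Adaptive Dictionaries}
\label{sec:dic}
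Throughout, every key has a \emph{list} of cells from $[s]$, in which repetitions are allowed.

\begin{definition}
A set $S$ of keys \emph{fits outside} $C\subseteq[s]$ if its keys can be assigned distinct cells of $[s]\setminus C$, each key receiving a cell on its own list. When $C=\emptyset$, we say that $S$ \emph{fits}.
\end{definition}

\begin{lemma}
\label{lem:lists}
Let $u\ge n\ge1$ and $s\ge4n$, and put $\ell=\lceil\lg(u/n)/\lg(s/(2n))\rceil$ and $t=2\ell+4$. The keys in $[u]$ can be given lists of length $t$ such that every set of at most $n$ keys fits.
\end{lemma}

\medskip\noindent{\bf Dictionary from Lists.}
Given these lists, we store the input as in~\cite{LPP23}.

\textit{Construction.}
The $n$ input keys fit. Write each pair in the cell assigned to its key, and mark the other cells as empty.

\textit{Querying.}
Read the cells on the list of $x$. The key $x$ is present exactly when one of them holds a pair with key $x$, and that pair contains its value.

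\textit{Analysis.}
A cell needs $\Theta(\lg u)$ bits. If $s\ge4n$, then $s/(2n)\ge\sqrt{s/n}$, so $t=O(1+\lg(u/n)/\lg(s/n))$. If $s<4n$, then, as $s=\Omega(n)$, we can simulate $4n$ cells by packing $O(1)$ of them into each word. This gives $t=O(1+\lg(u/n))$. Thus Theorem~\ref{thm:dic} follows from Lemma~\ref{lem:lists}.

\medskip\noindent{\bf Lists from Merging Keys.}
Let $u,n,s,\ell,t$ be as in Lemma~\ref{lem:lists}, and put $q=2n/s\le1/2$. Multiplying $q^{\ell}\le n/u$ by $q^{\ell+3}\le2^{-\ell-3}\le1/(2t)$ gives
\begin{equation}
\label{eq:t}
2ut\,q^{t-1}\le n.
\end{equation}
We show that a key with $m$ random cells on its list can be added to \emph{every} small set that fits, except with probability $q^m$. The set $C$ below records the cells crossed out so far.

\begin{lemma}
\label{lem:merge}
Fix $C\subseteq[s]$, a set $Y$ of at most $2u$ keys, and a key $x\notin Y$. Give $x$ a list of length $m\ge0$ and each key of $Y$ a list of length $t$, with all entries independent and uniform in $[s]$. Say that $x$ is \emph{blocked by $(Y,C)$} if there is a set $S\subseteq Y$ with $|S|+|C|\le n$ such that $S$ fits outside $C$ but $S\cup\{x\}$ does not. Then $x$ is blocked with probability at most $q^m$.
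\end{lemma}

\begin{proof}
We use induction on the total number of entries, $m+t|Y|$. The claim is trivial if $m=0$ or $|C|>n$. Otherwise, condition on the first entry $c$ in the list of $x$.

\smallskip
\emph{Case 1: $c\in C$.} The entry is useless, so we may delete it. By induction, $x$ is blocked with conditional probability at most $q^{m-1}$.

\smallskip
\emph{Case 2: $c\notin C$.} Suppose that $x$ is blocked, with witness $S$, and fix an assignment of $S$ outside $C$. Some $y\in S$ receives $c$, since otherwise $x$ could take it. Say that $c$ is the $j$th entry of $y$. Delete this entry and the first entry of $x$, and merge $x$ and $y$ into a new key $z$ whose list consists of their other $m+t-2$ entries.

Then $z$ is blocked by $(Y\setminus\{y\},\,C\cup\{c\})$, with witness $S\setminus\{y\}$. Indeed, this set fits outside $C\cup\{c\}$, and the sum $|S|+|C|$ has not changed. If the set still fit after adding $z$, the cell of $z$ would be on the list of $x$ or of $y$. Giving that cell to that key, and $c$ to the other, would fit $S\cup\{x\}$ outside $C$, a contradiction.

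So for one of at most $2ut$ pairs $(y,j)$, two events occur: the $j$th entry of $y$ equals $c$, and the key $z$ formed from $(y,j)$ is blocked by $(Y\setminus\{y\},\,C\cup\{c\})$. For fixed $c$, $y$ and $j$, the first event has probability $1/s$. The second does not involve the two deleted entries, so it is independent of the first, and by induction its probability is at most $q^{m+t-2}$.

\smallskip
Case 1 occurs with probability at most $n/s$. Adding the two cases and using~\eqref{eq:t},
\[
\Pr[x\text{ is blocked}]
\;\le\;\frac ns\,q^{m-1}+\frac{2ut}{s}\,q^{m+t-2}
\;\le\;\frac{2n}{s}\,q^{m-1}
\;=\;q^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Draw independent uniform lists of length $t$ for $2u$ keys. Call a key \emph{bad} if it is blocked by $(Y,\emptyset)$, where $Y$ consists of all the other keys. By Lemma~\ref{lem:merge}, each key is bad with probability at most $q^t\le1/2$, so some outcome has at most $u$ bad keys. Keep $u$ keys that are not bad and rename them $0,\dots,u-1$. Any set of at most $n$ of them fits: start from the empty set and add its keys one at a time.
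\end{proof}

This completes the proof of Theorem~\ref{thm:dic}.

\section{Hashing}
\label{sec:hash}
We now deduce Theorem~\ref{thm:hash}. By packing cells as before, we may assume $s\ge4n$. Apply Lemma~\ref{lem:lists} to $(2u,2n,2s)$, which leaves $t$ unchanged. For $x\in[u]$, let $N(x)\subseteq[2s]$ consist of the cells on the lists of $2x$ and $2x+1$, and write $N(S)=\bigcup_{x\in S}N(x)$. If $|S|\le n$, the corresponding $2|S|$ keys fit, so $|N(S)|\ge2|S|$.

Let $\F$ be the smallest extension field of $\F_p$ of size $f\ge2u$. Since $f<2up$ and $p=\Omega(u)$, an element of $\F$ takes $\Theta(\lg p)$ bits. The next lemma is the random-weight argument of~\cite{LPP23}, included for completeness.

\begin{lemma}
\label{lem:weights}
There are vectors $a_x\in\F^{2s}$, for $x\in[u]$, such that $a_x$ vanishes outside $N(x)$ and any $n$ of the vectors are linearly independent.
\end{lemma}

\begin{proof}
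Choose the coordinates of each $a_x$ in $N(x)$ independently and uniformly. Let $\beta\in\F^u$ have support $S$ of size $k$, where $1\le k\le n$. The coordinates of $\sum_x\beta_xa_x$ in $N(S)$ are independent and uniform, so this sum is zero with probability at most $f^{-2k}$. There are at most $(uf)^k$ such $\beta$. Hence a dependence among at most $n$ vectors exists with probability at most $\sum_{k=1}^n(u/f)^k<1$.
\end{proof}

Fix these vectors and a surjective $\F_p$-linear map $\pi:\F\to\F_p$.

\textit{Construction.}
Store a uniformly random $r\in\F^{2s}$, two coordinates per cell.

\textit{Querying.}
Read the coordinates in $N(x)$ and return $h(x)=\pi(\langle a_x,r\rangle)$.

\textit{Analysis.}
A query makes at most $2t$ non-adaptive probes. For any set $S$ of $n$ keys, Lemma~\ref{lem:weights} shows that the linear map $r\mapsto(\langle a_x,r\rangle)_{x\in S}$ is onto $\F^n$. These inner products are therefore independent and uniform, and so are their images under $\pi$. This proves Theorem~\ref{thm:hash}.

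\section{Conclusion and Open Problems}
\label{sec:concl}
The optimal non-adaptive dictionary follows from an induction that examines one collision at a time. Expansion comes out as a consequence, since $k$ keys that fit must reach at least $k$ cells. Lemma~\ref{lem:lists} thus also recovers the non-contractive expanders of~\cite{LPP23}, up to constant factors.

Our lists are non-explicit, and the problem raised in~\cite{LPP23} of achieving the same bound on a word-RAM is not addressed here. A smaller question concerns hashing. Merging two keys resembles a pivot step in Gaussian elimination. Can an equally short induction produce the vectors of Lemma~\ref{lem:weights} directly, with no separate choice of weights?

\end{document}
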